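\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}

\swapnumbers
\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{eg}[equation]{Example}
\newtheorem{notation}[equation]{Notation}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}

\newcommand{\Lie}[1]{\mathfrak{#1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cone}{\mathcal{L}}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\dist}{dist}
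\DeclareMathOperator{\vcd}{vcd}
\newcommand{\case}[2]{\medskip\noindent\emph{Case #1. #2}\ }
\newcommand{\subcase}[2]{\medskip\noindent\emph{Subcase #1. #2}\ }

\begin{document}

\title[Compact Clifford-Klein forms in corank one]{Compact Clifford-Klein forms with arbitrary\\ connected isotropy of corank one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a simple Lie group of real rank at least three, and let $H$ be a closed, connected subgroup of real corank one. We do not assume that $H$ is reductive, or even unimodular. We show that if $G/H$ has a compact Clifford-Klein form, then, up to compact factors, $H$ belongs to an explicit list of reductive subgroups. In particular, there is no such~$H$ in $\SL(n,\R)$ or in an exceptional group. The reduction to reductive subgroups fails in corank two: we construct a compact Clifford-Klein form of a space $\SO(4,3)/H$ such that the Cartan projection of~$H$ is not at bounded distance from that of any reductive subgroup.
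\end{abstract}

\maketitle

\section{Introduction}

\begin{notation}
In this paper, $G$ is a connected, linear, real Lie group with simple Lie algebra, and $k$ is its real rank. We fix an Iwasawa decomposition $G = KAN$. We write $\Lie a^+$ for the corresponding closed Weyl chamber in the Lie algebra of~$A$, and $\mu \colon G \to \Lie a^+$ for the Cartan projection, so $g \in K \exp\bigl(\mu(g)\bigr) K$.
\end{notation}

\begin{defn}
Let $H$ be a closed, connected subgroup of~$G$. The space $G/H$ \emph{has a compact Clifford-Klein form} if some discrete subgroup~$\Gamma$ of~$G$ acts properly and cocompactly on it.
\end{defn}

\begin{eg}
There is such a form if $G/H$ is compact, and also, by Borel's theorem on cocompact lattices, if $H$ is compact. Less obvious examples include $\SO(2m,2)/\SO(2m,1)$, $\SO(4m,4)/\SO(4m,3)$ and $\SO(4,3)/G_{2(2)}$. In each of these, $\Gamma$ can be taken to be a lattice in a second reductive subgroup of~$G$ (see \cite{KY}).
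\end{eg}

Oh and Witte \cite{OW1} calculated the Cartan projections of all connected subgroups of $\SL(3,\R)$ and $\SO(2,n)$, with the aim of finding every connected~$H$ for which $G/H$ has a compact Clifford-Klein form. That program was pursued for classical groups of real rank two in \cite{OW2} and \cite{IW}, and it produced continuous families of examples in which $H$ is not cocompact in a reductive group. In higher rank, a subgroup-by-subgroup calculation is not practical, and the known obstructions mostly concern reductive~$H$. The recent obstruction of Kassel, Morita and Tholozan \cite{KMT}, for instance, is a sphere bundle built from a maximal compact subgroup of~$H$, and the subgroups that we need to consider have no nontrivial compact subgroups.

\begin{rem}\label{onlyAN}
It suffices to study subgroups of~$AN$. Indeed, any closed, connected subgroup~$H$ has a conjugate that is cocompact in a closed, connected subgroup~$H^*$, such that the identity component~$H'$ of $H^* \cap AN$ is also cocompact in~$H^*$ (see \cite[Lem.~2.9]{OW1} and \cite[\S1]{IW}). Then $G/H$ has a compact Clifford-Klein form if and only if $G/H'$ does.
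\end{rem}

\begin{defn}
The \emph{corank} of a closed, connected subgroup~$H$ of~$AN$ is
$$k - \dim H + \dim (H \cap N).$$
If $L$ is a semisimple subgroup of~$G$, with Iwasawa decomposition $K_LA_LN_L$, we call $A_LN_L$ an \emph{Iwasawa subgroup} of~$L$.
\end{defn}

A subgroup of corank zero contains a conjugate of~$A$ \cite[Lem.~2.8]{OW1}, so only finite groups act properly discontinuously on $G/H$. Thus the problem begins in corank one. Our main result reduces this case, for all simple groups of rank at least three, to a short list of reductive spaces.

\begin{thm}\label{main}
Assume that $k \ge 3$, and let $H$ be a closed, connected subgroup of~$AN$ of corank one. If $G/H$ has a compact Clifford-Klein form, then $H$ is an Iwasawa subgroup of a simple subgroup~$L$ of~$G$, and the pair $(\Lie g, \Lie l)$ is isomorphic to one of the following:
\begin{enumerate}
\item $\bigl(\Lie{so}(p,k), \Lie{so}(p,k-1)\bigr)$, with $p \ge k$ and $p \ge 4$; or
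\item $\bigl(\Lie{su}(p,k), \Lie{su}(p,k-1)\bigr)$ or $\bigl(\Lie{sp}(p,k), \Lie{sp}(p,k-1)\bigr)$, with $p \ge k$; or
\item\label{main-star} $\bigl(\Lie{so}^*(4k), \Lie{so}^*(4k-2)\bigr)$; or
\item\label{main-sphere} $\bigl(\Lie{so}(2k,\C), \Lie{so}(2k-1,\C)\bigr)$, with $k \ge 4$; or
\item\label{main-G2} $\bigl(\Lie{so}(4,3), \Lie g_{2(2)}\bigr)$ or $\bigl(\Lie{so}(7,\C), \Lie g_2(\C)\bigr)$.
\end{enumerate}
In particular, $G/H$ and $G/L$ have the same proper, cocompact discrete groups.
\end{thm}

By \cite[Thm.~1.5]{KMT}, the spaces of type~\eqref{main-star} have no compact Clifford-Klein form, and neither do those of type~\eqref{main-sphere} unless $k = 4$. This gives the following consequence.

\begin{cor}
Assume that $k \ge 3$, and that $G$ is not locally isomorphic to $\SO(p,k)$, $\SU(p,k)$, $\Sp(p,k)$, $\SO(7,\C)$ or $\SO(8,\C)$. If $H$ is a proper, closed, connected subgroup of~$AN$ of corank at most one, then $G/H$ has no compact Clifford-Klein form.
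\end{cor}

The corollary applies to $\SL(n,\R)$, $\SL(n,\C)$ and $\SL(n,\HH)$ for $n \ge 4$, to $\Sp(2k,\R)$ and $\Sp(2k,\C)$, and to every exceptional group of rank at least three. Theorem~\ref{main} also shows that the deformations found in \cite{OW2} and \cite{IW} have no corank-one analogues in higher rank.

Those deformations have the same Cartan projection as a reductive subgroup, up to bounded distance. One might guess that this weaker property always holds when $G$ is simple. It does not, so the corank hypothesis in Theorem~\ref{main} is needed.

\begin{thm}\label{exotic}
The group $G = \SO(4,3)^\circ$ has a closed, connected, solvable subgroup $H \cong \R \ltimes \R^3$, of corank two, such that
\begin{enumerate}
\item every cocompact lattice in $G_{2(2)}$ acts properly and cocompactly on $G/H$; and
\item there is no connected reductive subgroup~$L$ of~$G$ for which $\mu(L)$ is at finite Hausdorff distance from~$\mu(H)$.
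\end{enumerate}
\end{thm}

We do not classify the subgroups of corank two or more. Nor do we decide which of the remaining reductive spaces in Theorem~\ref{main} have compact forms; that question includes Kobayashi's space form conjecture.

The closest earlier work is that of Kassel and Tholozan \cite{KT}. They proved that every proper, cocompact action is sharp. When $\mu(H)$ is exactly the trace on~$\Lie a^+$ of the Weyl orbit of a hyperplane, they deduced that $\Gamma$ is Anosov, and they excluded several specific reductive spaces by bounding the dimension of its boundary. We follow this strategy, using the thickenings of Kapovich, Leeb and Porti \cite{KLP1} for the dimension bound (see also \cite{CT}). The new step is a lower bound for the codimension of $H \cap N$ in~$N$ that does not require knowing~$\mu(H)$. The position of~$\mu(\Gamma)$ determines a flag manifold of some dimension~$D$. The codimension is then at most about $D/2$ by topology, and at least about $D/2$ by Lie theory. The two bounds are compatible only for a few root configurations, and in those they determine~$H$.

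Section~\ref{prelim} states the results that we quote. Section~\ref{general} proves the upper bound on the codimension. Sections~\ref{rootcase} and~\ref{nonrootcase} compare it with the lower bound, and Section~\ref{identify} completes the proof of Theorem~\ref{main}. Section~\ref{example} proves Theorem~\ref{exotic}.

\section{Preliminaries on proper actions and Anosov subgroups}\label{prelim}

Nothing in this section is new. For restricted roots and their multiplicities, see \cite[Chap.~X]{Hel}.

\begin{notation}
German letters denote Lie algebras. Let $\Phi$ be the restricted root system, $W$ its Weyl group, $w_0$ the longest element of~$W$, and $\iota = -w_0$ the opposition involution. We identify $\Lie a$ with its dual by a $W$-invariant inner product. For $\beta \in \Phi$, we write $s_\beta$ for the reflection, $\Lie g_\beta$ for the root space, and $m_\beta$ for the dimension of~$\Lie g_\beta$. We let $M_\beta$ be the sum of $m_\gamma$ over all roots~$\gamma$ that are positive multiples of~$\beta$.

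For a finitely generated discrete subgroup~$\Gamma$, we write $|\gamma|$ for word length. The \emph{limit cone} $\cone \subset \Lie a^+$ of~$\Gamma$ is the cone over the set of limit points of $\mu(\gamma)/\|\mu(\gamma)\|$ as $\gamma \to \infty$.
\end{notation}

We have $\mu(g^{-1}) = \iota \mu(g)$, and
\begin{equation}\label{Lip}
\|\mu(g_1 g g_2) - \mu(g)\| \le \|\mu(g_1)\| + \|\mu(g_2)\| .
\end{equation}
The criterion of Benoist \cite{Ben} and Kobayashi \cite{Kb2} states that a closed subgroup~$L$ acts properly on $G/H$ if and only if every bounded neighborhood of~$\mu(L)$ meets $\mu(H)$ in a bounded set.

\begin{thm}[{Kassel-Tholozan \cite[Thm.~1.5]{KT}}]\label{sharp}
Let $H$ be any closed subgroup of~$G$. If a discrete subgroup~$\Gamma$ acts properly and cocompactly on $G/H$, then $\Gamma$ is finitely generated, and there exist $c, c' > 0$, such that $\dist\bigl(\mu(\gamma), \mu(H)\bigr) \ge c|\gamma| - c'$ for all $\gamma \in \Gamma$.
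\end{thm}

\begin{prop}[{Kobayashi \cite{Kb1}, Morita \cite{Mor}; see \cite[Fact~1.16]{KT}}]\label{vcd}
Let $H$ be a closed, connected subgroup of~$AN$, and let $\Gamma$ be a finitely generated discrete subgroup that acts properly on $G/H$. The action is cocompact if and only if $\vcd \Gamma = \dim AN - \dim H$.
\end{prop}

\begin{thm}[{\cite{KLP2}, \cite{BPS}, \cite{BM}}]\label{Anosov}
Let $\theta$ be a nonempty, $\iota$-invariant set of simple roots, and let $\Gamma$ be a finitely generated subgroup of~$G$. Suppose there exist $c, c' > 0$, such that $\alpha\bigl(\mu(\gamma)\bigr) \ge c|\gamma| - c'$ for all $\alpha \in \theta$ and $\gamma \in \Gamma$. Then:
\begin{enumerate}
\item $\Gamma$ is word hyperbolic, and $\dim \partial\Gamma = \vcd \Gamma - 1$; and
\item there is a continuous map from $\partial \Gamma$ to the flag manifold of type~$\theta$ that sends distinct points to opposite flags.
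\end{enumerate}
\end{thm}

\begin{lem}[{\cite[Lem.~2.3 and its proof]{OW1}}]\label{compatible}
Let $H$ be a closed, connected subgroup of~$AN$. After replacing $H$ by a conjugate under~$N$, the group $T = A \cap HN$ normalizes $U = H \cap N$, and
$$\Lie h = \{\, t + \psi(t) \mid t \in \Lie t \,\} + \Lie u$$
for some linear map $\psi$ from $\Lie t$ to the centralizer of~$\Lie t$ in~$\Lie n$.
\end{lem}

\section{General results in corank one}\label{general}

\begin{notation}
From here through Section~\ref{identify}, we assume that $k \ge 3$, that $H$ has corank one and is as in Lemma~\ref{compatible}, and that $\Gamma$ acts properly and cocompactly on $G/H$. Write $\Lie t = \ker \chi$, for a nonzero linear functional~$\chi$ on~$\Lie a$. We write $\codim \Lie u$ for the codimension of~$\Lie u$ in~$\Lie n$. By Proposition~\ref{vcd},
\begin{equation}\label{vcd=codim}
\vcd \Gamma = 1 + \codim \Lie u .
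\end{equation}
In particular, $\Gamma$ is infinite, so $\cone \ne 0$.
\end{notation}

\begin{defn}
A vector $v \in \Lie a$ is \emph{forbidden} if $\mu(\exp sv)$ stays within a bounded distance of $\mu(TU)$ for $s \ge 0$.
\end{defn}

The set of forbidden vectors is $W$-invariant and contains~$\Lie t$. By~\eqref{Lip}, it does not change if $TU$ is replaced by a conjugate.

\begin{lem}\label{forbidden}
No nonzero vector of $W\cone$ is forbidden.
\end{lem}

\begin{proof}
For $u \in U$ and $t \in \Lie t$, the element $u \exp(t) \exp\psi(t)$ belongs to~$H$. Since $\psi(t)$ is nilpotent, we have $\mu\bigl(\exp \psi(t)\bigr) = O\bigl(\log(2 + \|t\|)\bigr)$. Also, $\|t\| \le \|\mu(u \exp t)\|$. Hence each $y \in \mu(TU)$ is within $O\bigl(\log(2+\|y\|)\bigr)$ of~$\mu(H)$. If a unit vector of~$\cone$ were forbidden, there would therefore be $\gamma_n \to \infty$ in~$\Gamma$ with
$$\dist\bigl(\mu(\gamma_n), \mu(H)\bigr) = o\bigl(\|\mu(\gamma_n)\|\bigr) = o(|\gamma_n|).$$
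This contradicts Theorem~\ref{sharp}.
\end{proof}

The hyperplanes $w\Lie t$, for $w \in W$, divide $\Lie a$ into open convex cones, which we call \emph{regions}. Both $W$ and~$\iota$ permute the regions. The next lemma is a version of a result of Kassel \cite{Kas} for reductive~$H$.

\begin{lem}\label{region}
The set $\cone \smallsetminus \{0\}$ is contained in a single region~$\Omega$, and $\iota\Omega = \Omega$.
\end{lem}

\begin{proof}
We have $U \ne N$, because $G = KNK$ \cite{Kos} and not every vector is forbidden. So $G/H$ is diffeomorphic to $K \times \R^a$ with $a \ge 2$. Therefore $\Gamma$ has one end. By~\eqref{Lip}, the values of $\mu/\|\mu\|$ at adjacent vertices of the Cayley graph are arbitrarily close outside of a large finite set. It follows that $\cone \smallsetminus \{0\}$ is connected. It is $\iota$-invariant, and it misses $W\Lie t$ by Lemma~\ref{forbidden}.
\end{proof}

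\begin{notation}
For $w \in W$, let $\epsilon(w) \in \{\pm1\}$ be the sign of~$\chi$ on~$w\Omega$. Let
$$\Psi = \{\, \beta \in \Phi \mid \epsilon(s_\beta w) \ne \epsilon(w) \text{ for some } w \in W \,\}.$$
Note that no root in~$\Psi$ is orthogonal to~$\chi$.
\end{notation}

The following lemma is the source of all our lower bounds on $\codim \Lie u$. Its proof uses the rank-one calculation of \cite[Prop.~3.17]{OW1}.

\begin{lem}\label{norootvector}
If $\beta \in \Psi$ and $z \in C_G(T)$, then $\Ad(z)\Lie u \cap \Lie g_\beta = 0$.
\end{lem}

\begin{proof}
Suppose $X$ is a nonzero element of the intersection. Since $\beta \in \Psi$, there is some $v \in W\cone$, such that $\chi(v)$ and $\chi(s_\beta v)$ have opposite signs. So the segment from $v$ to~$s_\beta v$ contains a point~$t$ of~$\Lie t$. Write $v = t_0 + y\beta^\vee$ and $t = t_0 + x\beta^\vee$, with $\beta(t_0) = 0$ and $|x| \le |y|$.

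The vector~$X$ and its image under the Cartan involution generate a copy of $\Lie{sl}(2,\R)$ that contains~$\beta^\vee$ and commutes with~$t_0$. The Cartan decomposition of the corresponding subgroup gives
$$\exp(t) \exp(rX) \in K \exp\bigl(t_0 + f(r)\beta^\vee\bigr) K,$$
where $f$ is continuous, $f(0) = |x|$, and $f(r) \to \infty$ as $r \to \infty$. Choosing $r$ with $f(r) = |y|$, we see that $\mu(\exp v) \in \mu(zTUz^{-1})$. The same argument applies to every positive multiple of~$v$. So $v$ is forbidden, which contradicts Lemma~\ref{forbidden}.
\end{proof}

\begin{lem}\label{omega}
There is a linear functional~$\omega$ on~$\Lie a$, such that
\begin{enumerate}
\item $\omega$ has sign $\epsilon(w)$ on~$w\Omega$, for every $w \in W$;
\item $\Psi = \{\, \beta \in \Phi \mid \langle \beta, \omega\rangle \ne 0 \,\}$; and
\item if $\chi$ is proportional to a root, then $\omega$ is proportional to~$\chi$.
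\end{enumerate}
\end{lem}

\begin{proof}
Let $W_1$ be the group of all $u \in W$ for which there is a sign $\eta(u)$ with $\epsilon(uw) = \eta(u)\epsilon(w)$ for all~$w$. Then $\eta$ is a character of~$W_1$. Put
$$\omega = \sum_{u \in W_1} \eta(u) \, \chi \circ u .$$
Each term has sign $\epsilon(w)$ on~$w\Omega$, which proves~(1). Also, $\omega \circ u = \eta(u)\omega$ for $u \in W_1$. If $\beta \notin \Psi$, then $s_\beta \in W_1$ and $\eta(s_\beta) = 1$, so $\langle \beta, \omega\rangle = 0$. Conversely, if $s_\beta$ fixes~$\omega$, then $\beta \notin \Psi$, by~(1). Finally, if $\chi$ is proportional to a root~$\delta$, then $s_\delta \in W_1$ and $\eta(s_\delta) = -1$, so $\omega$ is proportional to~$\delta$.
\end{proof}

\begin{notation}
Let $\Psi_+ = \{\, \beta \in \Phi \mid \langle \beta, \omega \rangle > 0 \,\}$. (These roots need not be positive.) For $v \in \Lie a$, put
$$D = \sum_{\beta \in \Psi_+} m_\beta \qquad\text{and}\qquad c(v) = \sum_{\beta \in \Psi_+,\ \beta(v) > 0} m_\beta .$$
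Since $\Psi = -\Psi$, the number~$D$ is also the sum of $m_\beta$ over the positive roots in~$\Psi$.
\end{notation}

\begin{prop}\label{upper}
There is a vector $\lambda \in \Omega \cap \Lie a^+$ with $\iota\lambda = \lambda$, such that
$$\codim \Lie u \le c(v) \qquad\text{for every $v \in W\lambda$ with $\omega(v) > 0$.}$$
\end{prop}

\begin{proof}
Let $\theta$ be the set of simple roots~$\alpha$ with $s_\alpha\Omega \ne \Omega$. It is $\iota$-invariant. It is nonempty, because a $W$-invariant convex set contains~$0$. If $\alpha \in \theta$, then $\ker\alpha$ misses~$\Omega$, so $\alpha > 0$ on~$\Omega$. Theorem~\ref{sharp} implies that $\|\mu(\gamma)\| \ge c|\gamma| - c'$, so we see from Lemma~\ref{region} that the hypothesis of Theorem~\ref{Anosov} holds. By~\eqref{vcd=codim}, we have $\dim\partial\Gamma = \codim \Lie u$.

Let $\lambda$ be the average of a point of~$\Omega$ under the finite group generated by~$\iota$ and the reflections in the simple roots outside~$\theta$. Then $\lambda \in \Omega \cap \Lie a^+$, and the simple roots that are nonzero on~$\lambda$ are exactly those in~$\theta$. We view nonzero vectors of~$\Lie a$ as points in the visual boundary of $G/K$. The flag manifold of type~$\theta$ is then the orbit $G\lambda$. Because $\iota\lambda = \lambda$, opposite flags are at Tits angle~$\pi$. We identify $\partial\Gamma$ with its image in~$G\lambda$.

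Fix $v \in W\lambda$ with $\omega(v) > 0$, and let $P$ be its stabilizer in~$G$. The flag manifold $G\omega$ has dimension~$D$. The normal space to the orbit $P\omega$ at~$\omega$ is the sum of the spaces $\Lie g_\beta$ with $\beta(v) < 0$ and $\langle\beta,\omega\rangle < 0$, so this orbit has codimension~$c(v)$. For $g \in G$, every point of $gP\omega$ is at Tits angle less than $\pi/2$ from~$gv$. Therefore $gP\omega$ and $g'P\omega$ are disjoint whenever $gv$ and~$g'v$ are distinct points of~$\partial\Gamma$.

Cover $\partial\Gamma$ by finitely many closed sets over which the map $G \to Gv$ has a continuous section. One of them, say~$Z$, has the same dimension as~$\partial\Gamma$. If $B$ is a closed ball in $P\omega$, the section gives a continuous injection $Z \times B \to G\omega$. Since $Z$ is compact and $B$ is a ball, we have $\dim(Z \times B) = \dim Z + \dim B$. Hence $\dim Z + D - c(v) \le D$.
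\end{proof}

Note that $W\lambda = -W\lambda$, and that neither $\chi$ nor~$\omega$ vanishes at any point of~$W\lambda$.

\begin{cor}\label{half}
There exist $v \in W\lambda$ and $\gamma \in \Psi$, such that
$$\codim \Lie u \le c(v) \le \tfrac12 (D + M_\gamma).$$
If $\omega$ is proportional to a root, then $\gamma$ is proportional to~$\omega$.
\end{cor}

\begin{proof}
Since $\omega$ takes both signs on~$W\lambda$, there are adjacent closed Weyl chambers containing points $v_1, v_2 \in W\lambda$ with $\omega(v_1) > 0 > \omega(v_2)$. Let $\ker\gamma$ be their common wall. Then $v_2 = s_\gamma v_1$, so $\gamma \in \Psi$. A root that is positive on~$v_1$ and negative on~$v_2$ is proportional to~$\gamma$. This proves the last assertion, and shows that $c(v_1) + c(-v_2) \le D + M_\gamma$. Apply Proposition~\ref{upper} to $v_1$ and to~$-v_2$.
\end{proof}

We give a name to the configuration that will survive the comparison of bounds.

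\begin{defn}\label{shape}
Suppose $\Phi$ is of type $B_k$, $C_k$ or~$BC_k$, or of type~$D_k$ with $k \ge 4$. We use the usual coordinates, in which $e_i \pm e_j$ is positive for $i < j$. Let $d$, $m$ and~$m'$ be the multiplicities of $e_1 + e_2$, $e_1$ and~$2e_1$; the last two may be zero. For $j < k$, put
$$V_j = \Lie g_{e_j - e_k} + \Lie g_{e_j} + \Lie g_{e_j + e_k}.$$
We say that $H$ has \emph{hyperplane shape} if $\chi$ is proportional to~$e_k$, and
$$\Lie u = \sum_{i<j<k} \Lie g_{e_i \pm e_j} + \sum_{j<k} \Lie g_{2e_j} + \sum_{j<k} \Lie u_j ,$$
where each $\Lie u_j$ is a real subspace of codimension~$d$ in~$V_j$.
\end{defn}

\section{Subgroups for which $\chi$ is proportional to a root}\label{rootcase}

Because $T$ normalizes~$U$, the algebra~$\Lie u$ is the sum of its intersections with the weight spaces of~$T$ in~$\Lie n$. So $\codim \Lie u$ is the sum of the codimensions of these intersections. By Lemma~\ref{norootvector}, a weight space that contains $\Lie g_\beta$, with $\beta \in \Psi$, contributes at least~$m_\beta$ to this sum.

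\begin{prop}\label{rootprop}
If $\chi$ is proportional to a root~$\delta$, then $H$ has hyperplane shape.
\end{prop}

\begin{proof}
By Lemma~\ref{omega}, $\Psi$ is the set of roots that are not orthogonal to~$\delta$.

The zero weight space of~$T$ in~$\Lie n$ has dimension~$M_\delta$, and is tangent to a simple subgroup of real rank one that centralizes~$T$. An unbounded one-parameter subgroup of a group of real rank one meets every double coset of a maximal compact subgroup. So, if $\Lie u$ met the zero weight space nontrivially, every vector would be forbidden. Hence this weight space contributes $M_\delta$ to $\codim\Lie u$.

The nonzero weight spaces of~$T$ in~$\Lie g$ correspond to the strings $R = \Phi \cap (\beta + \R\delta)$ with $\beta \notin \R\delta$. Since $k \ge 3$, no subsystem of~$\Phi$ has type~$G_2$. Therefore a string is either a single root orthogonal to~$\delta$, or consists of two roots $\beta, s_\delta\beta \in \Psi$ and perhaps their midpoint. In the second case, the pair $\{R, -R\}$ contributes $2m_\beta$ to~$D$. It contributes at least $m_\beta$ to $\codim \Lie u$. If one of $\beta$ and $s_\delta\beta$ is positive and the other is negative, it contributes at least~$2m_\beta$, because it then gives two different weight spaces in~$\Lie n$.

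Adding the contributions, we obtain $\codim\Lie u \ge \frac12(D + M_\delta)$. By Corollary~\ref{half}, equality holds. Hence:
\begin{enumerate}
\item[(a)] the roots of each string are all positive or all negative;
\item[(b)] if $R$ is a positive string with ends $\beta \ne s_\delta\beta$, then $\Lie u$ meets the corresponding weight space in codimension exactly~$m_\beta$; and
\item[(c)] $\Lie u$ contains the root space of each positive string with one element.
\end{enumerate}

Suppose $\delta$ belongs to a subsystem of type~$A_2$. Then there is a positive string $\{\beta, \beta+\delta\}$ with $m_\beta = m_{\beta+\delta} = m_\delta$. By~(b), $\Lie u$ contains a nonzero vector $X + Y$, with $X \in \Lie g_\beta$ and $Y \in \Lie g_{\beta+\delta}$. Lemma~\ref{norootvector} implies that $X \ne 0$. Since $\langle\beta,\delta\rangle < 0$, the representation theory of $\Lie{sl}(2,\R)$ shows that $\ad X \colon \Lie g_\delta \to \Lie g_{\beta+\delta}$ is injective, hence bijective. So $X+Y$ is conjugate to~$X$ under $\exp\Lie g_\delta \subset C_G(T)$. This contradicts Lemma~\ref{norootvector}.

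Thus $\delta$ belongs to no subsystem of type~$A_2$. Since $k \ge 3$, this means that $\Phi$ has type $B_k$, $C_k$ or~$BC_k$, and that $\delta$ is proportional to some~$e_i$. Applying (a) to the strings through $e_j \pm e_i$ shows that $i = k$. Now (b) and~(c) say that $H$ has hyperplane shape.
\end{proof}

\section{Subgroups for which $\chi$ is not proportional to a root}\label{nonrootcase}

In this section, $\chi$ is not proportional to any root. Then $\psi = 0$, so $H = TU$.

\begin{notation}
A \emph{pair} is a subset $\{\alpha,\beta\}$ of~$\Psi$, such that $\alpha+\beta$ is a positive multiple of~$\chi$. Thus $\alpha$ and $-\beta$ agree on~$\Lie t$. Let $S$ be the sum of $\min(m_\alpha, m_\beta)$ over all pairs.
\end{notation}

\begin{lem}\label{lower}
We have $\codim\Lie u \ge D - S$. If equality holds, then
\begin{enumerate}
\item for each pair $\{\alpha,\beta\}$, the roots $\alpha$ and $-\beta$ are both positive or both negative; and
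\item $\Lie u$ meets each weight space~$V$ of~$T$ in~$\Lie n$ in codimension $\max\{\, m_\beta \mid \beta \in \Psi,\ \Lie g_\beta \subset V \,\}$, where the maximum of the empty set is~$0$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $m_1 \ge \dots \ge m_r$ be the multiplicities of the roots of~$\Psi$ that occur in~$V$. The contribution of~$V$ to $\codim \Lie u$ is at least~$m_1$, and $m_1 \ge \sum_i m_i - \sum_{i<j} \min(m_i,m_j)$. Sum over~$V$. A pair $\{\alpha,\beta\}$ occurs once in the resulting sum if $\alpha$ and $-\beta$ have the same sign, and does not occur otherwise.
\end{proof}

Combining this with Corollary~\ref{half}, we obtain
\begin{equation}\label{key}
2S \ge D - M_\gamma \qquad\text{for some $\gamma \in \Psi$.}
\end{equation}

\begin{prop}\label{nonrootprop}
Either $H$ is an Iwasawa subgroup of a group~$L$ as in Theorem~\ref{main}\eqref{main-G2}, or $\Phi$ has type~$D_k$ with $k \ge 4$ and, after an automorphism of~$\Lie g$, the subgroup~$H$ has hyperplane shape.
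\end{prop}

\begin{proof}
The set $\Psi_+$ consists of the roots in the nilradical of a proper parabolic subalgebra. We use the following standard counts of such sets.
\begin{itemize}
\item In type~$A_k$, there are at least $k$ roots. Equality holds only if $\Psi = \{\, \pm(e_j - e_i) \mid i \ne j \,\}$ for some~$j$.
\item In type~$D_k$, with $k \ge 4$, there are at least $2k$ roots, unless $\omega$ is proportional to some~$e_i$, or $k = 4$ and $\omega$ is proportional to some $(\pm1,\pm1,\pm1,\pm1)$. In these exceptional cases, there are $2k-2$.
\item In types $E_6$, $E_7$ and~$E_8$, there are at least $16$, $27$ and~$57$ roots, respectively.
\end{itemize}

\case{1}{Assume that $\Phi$ has type $A_k$, $D_k$ or~$E_k$.}
All roots have the same multiplicity~$d$; we normalize them to have squared length~$2$. Let $n = \#\Psi_+$, and let $p$ be the number of pairs. Then \eqref{key} says that $n \le 2p+1$. Since $n \ge 3$, there is at least one pair.

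The sum of a pair is not proportional to a root, so its squared length is $4$ or~$6$. Since $6/4$ is not the square of a rational number, all pairs have the same sum, which we take to be~$\chi$. Let $\{\alpha,\beta\}$ and $\{\alpha',\beta'\}$ be distinct pairs. Then $\langle \alpha',\alpha\rangle$ and $\langle\alpha',\beta\rangle$ are at most~$1$, and their sum is $\frac12\|\chi\|^2$. Hence $\|\chi\|^2 = 4$, and $\alpha-\beta$ is orthogonal to $\alpha'-\beta'$. These differences are also orthogonal to~$\chi$. We conclude that $p = 1$ if $\|\chi\|^2 = 6$, and that $p \le k-1$ always. So $n \le 2k-1$, which excludes the types~$E_k$.

\subcase{1.1}{Assume that $\Phi$ has type~$D_k$, with $k \ge 4$.}
After a triality automorphism if $k = 4$, we may assume that $\omega$ is proportional to some~$e_i$. Then $n = 2k-2$, so $p = k-1$. The only nonzero vectors that are the sum of two elements of $\Psi = \{\pm e_i \pm e_j\}$ in at least three ways are $\pm 2e_i$. So $\chi$ is proportional to~$e_i$. Each $c(v)$ is a multiple of~$d$, so Corollary~\ref{half} gives $\codim\Lie u \le (k-1)d = D - S$. The equality case of Lemma~\ref{lower} now shows that $i = k$, and that $H$ has hyperplane shape.

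\subcase{1.2}{Assume that $\Phi$ has type~$A_k$.}
Because $\iota\lambda = \lambda$ and $k \ge 3$, four of the coordinates of~$\lambda$ have the form $x, -x, y, -y$. So $e_1 + e_2 - e_3 - e_4$ vanishes at a point of~$W\lambda$. This excludes $\|\chi\|^2 = 4$. Hence $p = 1$ and $n = k = 3$. Thus $\Lie g = \Lie{sl}(4,\F)$ with $\F \in \{\R,\C,\HH\}$, and $\chi = \pm(2e_j - e_i - e_l)$ for some distinct $i,j,l$.

Corollary~\ref{half} gives $\codim\Lie u \le 2d = D - S$. By the equality case of Lemma~\ref{lower}, we may assume that $i < j < l$. Moreover, $\Lie u$ contains $\Lie g_{e_i - e_l}$ and a nonzero vector of $\Lie g_{e_i - e_j} + \Lie g_{e_j - e_l}$. By Lemma~\ref{norootvector}, both components of this vector are nonzero. So there are nonzero $x, y \in \F$, such that, in the block with indices $i,j,l$, the group~$H$ contains
$$h = \begin{pmatrix} 1 & sx & 0 \\ 0 & 1 & sy \\ 0&0&1 \end{pmatrix}
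\begin{pmatrix} r & 0 & 0 \\ 0 & 1 & 0 \\ 0&0& r^{-1} \end{pmatrix}
\qquad\text{for all } 1 \le r \le s .$$
Up to bounded factors, $h$ has norm~$s$ and $h^{-1}$ has norm $s^2/r$. So the singular values of~$h$ are $s$, $s/r$ and~$r/s^2$, up to bounded factors. Their logarithms fill the half of the Weyl chamber of $\SL(3,\F)$ between $(1,1,-2)$ and $(1,0,-1)$, and the inverses fill the other half. Since $\Lie t$ also contains the line in~$\Lie a$ that centralizes the block, every vector is forbidden. This contradicts Lemma~\ref{forbidden}.

\case{2}{Assume that $\Phi$ has type~$F_4$.}
Let $d$ be the multiplicity of the long roots $\pm e_i \pm e_j$, and let $m \ge d$ be that of the short roots. The roots of each length form a system of type~$D_4$, so $D \ge 6d + 6m$. Up to~$W$, a sum of two roots that is not proportional to a root is one of
$$e_1+e_2+e_3, \qquad 2e_1+e_2, \qquad 2e_1+e_2+e_3 .$$
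No conjugates of two of these are proportional. The first is the sum of a long root and a short root in three ways, and of two short roots in one way. Each of the others is a sum of two roots in only one way, and this involves a long root. So $2S \le 6d + 2m < D - M_\gamma$, which contradicts~\eqref{key}.

\case{3}{Assume that $\Phi$ has type $B_k$, $C_k$ or~$BC_k$.}
Let $d, m, m'$ be as in Definition~\ref{shape}, and put $M = m + m' > 0$. Let $t$ be the number of nonzero coordinates of~$\omega$, and let $n$ be the number of roots of the form $\pm e_i \pm e_j$ in~$\Psi_+$. Then $D = tM + nd$. We have $S = 0$ unless, up to~$W$ and scaling, $\chi$ occurs in the following table.
$$\begin{array}{l|l|l}
\chi & \text{possible pairs} & \text{upper bound for $S$} \\ \hline
e_1+e_2+e_3+e_4 & \{e_1+e_2,\, e_3+e_4\} \text{ and two others} & 3d \\
e_1+e_2+e_3 & \{e_1,\, e_2+e_3\} \text{ and two others} & \min(t,3)\min(m,d) \\
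2e_1+e_2+e_3 & \{e_1+e_2,\, e_1+e_3\},\ \{2e_1,\, e_2+e_3\} & d + \min(m',d) \\
2e_1+e_2 & \{e_1+e_2,\, e_1\},\ \{2e_1,\, e_2\} & d + \min(m,m') \\
3e_1+e_2 & \{2e_1,\, e_1+e_2\} & d
\end{array}$$

If $t = 1$, then all roots in~$\Psi$ involve the same coordinate, so the table shows that $S \le d$. But $M_\gamma = M$, by Corollary~\ref{half}, so $D - M_\gamma = (2k-2)d > 2S$. This contradicts~\eqref{key}.

So $t \ge 2$. Since $M_\gamma < M + d$, we see from~\eqref{key} that
$$2S > (t-1)M + (n-1)d .$$
Outside of the first row of the table, we have $2S \le (t-1)M + 4d$, so $n \le 4$. Since $t \ge 2$, this forces $k = 3$ and $\omega \in \R(\pm1,\pm1,\pm1)$. In the first row, we have $k \ge 4$ and $n \le 6$, which forces $k = 4$ and $\omega \in \R(\pm1,\pm1,\pm1,\pm1)$. In these two cases, we apply Proposition~\ref{upper} directly. Write $\lambda = (\lambda_1,\ldots,\lambda_k)$, with $\lambda_1 \ge \dots \ge \lambda_k \ge 0$. To calculate the values of $c(v)$, we may move~$\omega$ by an element of~$W$, so that it is a positive multiple of $(1,\ldots,1)$.

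\subcase{3.1}{Assume that $k = 4$.}
Both of the vectors $v = \pm(\lambda_1,-\lambda_2,-\lambda_3,\lambda_4)$ satisfy $c(v) \le 3d + 2M$, and $\omega$ is positive on one of them. But $\codim\Lie u \ge D - S \ge 3d + 4M$. This is a contradiction.

\subcase{3.2}{Assume that $k = 3$.}
Here $D = 3d + 3M$. The vectors $\pm(\lambda_1,-\lambda_2,-\lambda_3)$ give
\begin{equation}\label{B3}
\codim\Lie u \le \max(2d + M,\ d + 2M) < 2d + 2M .
\end{equation}
Outside of the second row of the table, we have $S \le d + M$, which contradicts Lemma~\ref{lower}. So we are in the second row, and $\codim\Lie u \ge 3\max(m,d) + 3m'$. Comparing this with~\eqref{B3}, we find that $m' = 0$ and $m = d$, and that equality holds in Lemma~\ref{lower}, with three pairs. Thus $\Lie g$ is the split Lie algebra of type~$B_3$ over $\F = \R$ or~$\C$.

The sign condition in Lemma~\ref{lower} implies that $\chi$ is proportional to $e_1 - e_2 - e_3$. The same lemma shows that $\Lie u$ contains $\Lie g_{e_2 - e_3}$, and meets each of the weight spaces
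$$V = \Lie g_{e_3} + \Lie g_{e_1-e_2} \qquad\text{and}\qquad V' = \Lie g_{e_2} + \Lie g_{e_1-e_3}$$
in real dimension~$d$. Bracketing with a nonzero element of $\Lie g_{e_2-e_3}$ is an $\F$-linear isomorphism $V \to V'$. Since $\Lie u$ contains all $\F$-multiples of that element, $\Lie u \cap V$ must be an $\F$-line. By Lemma~\ref{norootvector}, it is spanned by $X + Y$, with $0 \ne X \in \Lie g_{e_3}$ and $0 \ne Y \in \Lie g_{e_1-e_2}$. Together with a nonzero $Z \in \Lie g_{e_2-e_3}$, the vectors $X$ and~$Y$ can be taken as the positive Chevalley generators of~$\Lie g$. Then $X+Y$ and~$Z$ are the positive Chevalley generators of the standard subalgebra~$\Lie l$ of type~$G_2$, for which $\Lie t$ is a Cartan subspace. So $\Lie h$ contains an Iwasawa subalgebra of~$\Lie l$. Both have dimension $2 + 6d$, so they are equal.
\end{proof}

\section{Subgroups of hyperplane shape}\label{identify}

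\begin{proof}[{\bf Proof of Theorem~\ref{main}.}]
By Propositions~\ref{rootprop} and~\ref{nonrootprop}, we may assume that $H$ has hyperplane shape. Because $k \ge 3$, the algebra~$\Lie u$ contains $\Lie g_{e_1 - e_2}$. This is what excludes the deformations that exist in rank two. By the classification of real simple Lie algebras, either $\Lie g$ is classical or $\Lie g = \Lie e_{7(-25)}$.

\case{1}{Assume that $\Lie g$ is classical.}
Then $\Lie g$ is the derived algebra of the isometry algebra of a nondegenerate symmetric, alternating, Hermitian or skew-Hermitian form of Witt index~$k$, on a vector space~$E$ over $\F \in \{\R,\C,\HH\}$. We have $d = \dim_\R \F$. The space~$E$ is the orthogonal sum of $k-1$ hyperbolic planes and the subspace~$E_0$ killed by~$\Lie t$, which has Witt index one.

The usual matrix description of~$\Lie n$ identifies each $V_j$ with~$E_0$, and each $\Lie g_{e_1 - e_j}$ with~$\F$, in such a way that
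\begin{itemize}
\item the isometry algebra of~$E_0$ acts on~$V_j$ by its standard representation;
\item $\Lie g_{e_j + e_k}$ and $\Lie g_{e_j - e_k}$ are two isotropic lines in~$E_0$; and
\item for $1 < j < k$, the bracket $\Lie g_{e_1 - e_j} \times V_j \to V_1$ is scalar multiplication.
\end{itemize}
If $E_0$ is a plane with a symmetric bilinear form, these two isotropic lines are the only ones. Otherwise, $C_G(T)$ is transitive on the isotropic lines of~$E_0$. In either case, Lemma~\ref{norootvector} shows that $\Lie u_j$ contains no nonzero isotropic vector.

For $1 < j < k$, the third property shows that $\Lie u_1$ contains the $\F$-span of~$\Lie u_j$. All of the $\Lie u_j$ have real codimension~$d$, so they all coincide with a single $\F$-hyperplane~$E_1$ of~$E_0$. This hyperplane is anisotropic, hence nondegenerate. Let $L$ be the simple subgroup of~$G$ that corresponds to the sum of~$E_1$ and the $k-1$ hyperbolic planes. We see from Definition~\ref{shape} that $TU$ is an Iwasawa subgroup of~$L$.

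For $t \in \Lie t$, both $t$ and $t + \psi(t)$ normalize~$\Lie u$. So $\psi(t)$ is a nilpotent, skew-adjoint endomorphism of~$E_0$ that preserves~$E_1$, and therefore also the line~$E_1^\perp$. An anisotropic space has no nonzero nilpotent, skew-adjoint endomorphisms. Hence $\psi = 0$, so $H = TU$.

It remains to list the forms for which $E_0$ has an anisotropic hyperplane. There is none for an alternating form. For a complex symmetric form or a quaternionic skew-Hermitian form, anisotropic spaces have dimension at most one, so $\dim_\F E_0 = 2$. This gives \eqref{main-sphere} and~\eqref{main-star}. For a form of signature $(p,k)$, with $p \ge k$, the hyperplane~$E_1$ is definite. This gives (1) and~(2), after changing the sign of the form, if necessary, when $p = k$.

\case{2}{Assume that $\Lie g = \Lie e_{7(-25)}$.}
Here $\Phi$ has type~$C_3$, with $d = 8$ and $m' = 1$. As a module for the copy of $\Lie{sl}(2,\R)$ attached to the root~$2e_3$, we have $V_j = \Lie g_{e_j - e_3} \otimes \R^2$. Every decomposable tensor is conjugate under $C_G(T)$ to a root vector. So Lemma~\ref{norootvector} shows that $\Lie u_j$ is the graph of an endomorphism~$B_j$ of $\Lie g_{e_j - e_3}$ with no real eigenvalue.

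The root spaces $\Lie g_{e_i - e_j}$ generate $\Lie e_{6(-26)}$. We may therefore identify $\Lie g_{e_1-e_2}$, $\Lie g_{e_2-e_3}$ and $\Lie g_{e_1-e_3}$ with the octonions, in such a way that the bracket is multiplication. Since $\Lie g_{e_1-e_2}$ centralizes our copy of $\Lie{sl}(2,\R)$, the inclusion $[\Lie g_{e_1-e_2}, \Lie u_2] \subset \Lie u_1$ says that $B_1(ax) = aB_2(x)$ for all octonions $a$ and~$x$. So $B_1 = B_2$ is right multiplication by some octonion~$b$, and $(ax)b = a(xb)$ for all $a$ and~$x$. This forces $b$ to be real, which is a contradiction.
\end{proof}

\section{An example in corank two}\label{example}

\begin{notation}
Let $v_0,\ldots,v_4$ be a basis of~$\R^5$, and put $v(t) = \sum_j t^j v_j$. There is a unique symmetric bilinear form on~$\R^5$ with
$$\langle v(s), v(t) \rangle = -(s-t)^4 .$$
It has signature $(2,3)$, and $\langle v(t), v_4\rangle = -1$ for all~$t$. We realize $G = \SO(4,3)^\circ$ on the orthogonal sum of this space and a Euclidean plane~$\R^2$.

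For $r > 0$ and $t \in \R$, let $a_r$ and~$n_t$ be the isometries that fix $\R^2$ pointwise and satisfy
$$a_r v_j = r^{j-2} v_j \qquad\text{and}\qquad n_t \, v(s) = v(s+t).$$
For $y \in \R^2$, let $n'_y$ be the isometry
$$x \longmapsto x + \langle x,y\rangle v_4 - \langle x,v_4\rangle y - \tfrac12 \|y\|^2 \langle x,v_4\rangle v_4 .$$
Since $n_t$ fixes $v_4$ and~$y$, it commutes with~$n'_y$. Put $n(t,y) = n_t n'_y$. Then $a_r \, n(t,y) \, a_r^{-1} = n(rt, r^2y)$, so
$$H = \{\, n(t,y)\, a_r \mid t \in \R,\ y \in \R^2,\ r > 0 \,\}$$
is a four-dimensional subgroup of~$G$. It is triangular over~$\R$, so it is conjugate to a subgroup of~$AN$, of corank two.
\end{notation}

\begin{proof}[{\bf Proof of Theorem~\ref{exotic}.}]
Write $\mu = (\mu_1,\mu_2,\mu_3)$, with $\mu_1 \ge \mu_2 \ge \mu_3 \ge 0$.

(1) For $n = n(t,y)$, define $|n| \ge 0$ by
$$|n|^4 = t^4 + \tfrac12\|y\|^2 = -\langle n v_0, v_0\rangle .$$
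Given $h = n(t,y) a_r$, let $\sigma = \max\bigl(1, r, |n(t,y)|\bigr)$ and $\tau = \sigma/r$. Then $h = a_\sigma \, n \, a_\tau^{-1}$, with $\sigma, \tau \ge 1$ and $|n| \le 1$. If $|n| < 1$, then $\sigma = 1$ or $\tau = 1$. So, after multiplying $h$ on the left or right by a bounded element of~$H$, we may assume that $|n| = 1$. This changes $\mu(h)$ by only a bounded amount. Now
$$|\langle h v_0, v_0 \rangle| = |\langle n a_\tau^{-1} v_0, a_\sigma^{-1} v_0\rangle| = (\sigma\tau)^2 ,$$
so $\mu_1(h) \ge 2\log(\sigma\tau) - O(1)$. On the third exterior power, $a_\sigma$ and~$a_\tau^{-1}$ have norms $O(\sigma^3)$ and~$O(\tau^3)$, so $(\mu_1+\mu_2+\mu_3)(h) \le 3\log(\sigma\tau) + O(1)$. Therefore
$$(\mu_1 - \mu_2 - \mu_3)(h) \ge \log(\sigma\tau) - O(1),$$
and this tends to~$\infty$ as $h \to \infty$ in~$H$.

The nonzero weights of $G_{2(2)}$ on~$\R^7$ have the form $\pm x$, $\pm y$, $\pm(x+y)$, so $\mu_1 - \mu_2 - \mu_3$ vanishes on~$G_{2(2)}$. Hence $G_{2(2)}$ acts properly on $G/H$. A cocompact lattice in~$G_{2(2)}$ has virtual cohomological dimension $8 = 12 - 4 = \dim AN - \dim H$, so it acts cocompactly, by Proposition~\ref{vcd}.

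(2) Up to bounded distance, $\mu(H)$ contains the ray through $(2,1,0)$, which comes from the elements~$a_r$, and the ray through $(1,0,0)$, which comes from the elements~$n'_y$. Suppose $L$ is a connected reductive subgroup with $\mu(L)$ at finite Hausdorff distance from~$\mu(H)$. After conjugation, we have $\mu(L) = \Lie a^+ \cap W\Lie a_L$ for a subspace $\Lie a_L$ of~$\Lie a$. By the estimate in~(1), $\Lie a_L$ meets the plane $\mu_1 = \mu_2 + \mu_3$ only at~$0$, so $\dim \Lie a_L \le 1$. Since $-1 \in W$, this implies that $\mu(L)$ is contained in a single ray, which is a contradiction.
\end{proof}

\end{document}
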